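\documentclass[aps,pre,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\E}{\mathbb E}
\newcommand{\stm}[1]{\medskip\noindent{\bf #1.}\ }
\newcommand{\pf}{\smallskip\noindent{\it Proof.}\ }
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}

\title{Exact Scaling of the Falling Front in the Quivering String Model of Posture Control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quivering string model of human posture control, a damped wave equation
with a quadratic force and white noise, is analyzed without expanding in the
coupling. Every point $x$ of the string falls at a finite random time $T(x)$.
We prove that, with probability one, the motion near every point of this
falling front is attracted to an explicit line of fixed points with exponents
$z=1$ and $\chi=-2$. Our main result is the law of the small-scale fluctuations
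of the front itself: $T$ has three continuous derivatives, and the third is
locally a Brownian motion whose variance we obtain in closed form. The roughness
exponent of the front is therefore exactly $7/2$. At large separations the
falling times decorrelate exponentially. These results hold for all positive
noise and coupling strengths and replace the one-loop description of falling.
\end{abstract}

\maketitle

%=====================================================================
\section{Introduction}
%=====================================================================

Stochastic field equations are commonly classified by the response of their
solutions to a change of scale, and the renormalization group (RG) turns this
classification into a calculation of fixed points and exponents. When a
nonlinearity drives the field to infinity in a finite time, the useful change of
scale is a magnification centered on the singularity \cite{BK}. One expects the
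diverging field to swamp the noise. Yet the noise decides where and when the
singularity forms, and one may ask what statistical scaling laws it leaves there.

A model from physiology poses this question in a simple form. Chow and Collins
\cite{CC} described the sway of a standing person by a damped, pinned string
subject to random forces. To allow for falling, Alonso-S\'anchez and Hochberg
\cite{AH} added a quadratic force and studied
\begin{equation}\label{model}
\beta\ddot y+\dot y-\nu y''+\alpha y+\epsilon y^2=\eta(x,t),\qquad
\langle\eta(x,t)\eta(x',t')\rangle=2\A\,\delta(x-x')\delta(t-t').
\end{equation}
Here $y$ is the front-back displacement, $x\in\mathbb R$ runs along the string,
and $\eta$ is Gaussian with zero mean. Their one-loop RG has an attractive spiral
at negative $\alpha$, which they identified with falling and for which they
found the dynamic exponent $z=-0.56$ and the roughness exponent $\chi=-0.41$.

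Mathematically, a fall is a blow-up of $y$, and much is known about blow-up
without noise. For one-dimensional wave equations with power nonlinearities,
Caffarelli and Friedman \cite{CF} proved that the blow-up curve is $C^1$ under
conditions on the data. Merle and Zaag \cite{MZ1,MZ2,MZ3} treated arbitrary
data of locally finite energy. They found the universal profile, proved $C^1$
regularity at non-characteristic points, and excluded characteristic points for
the nonlinearity $|u|^p$. Nouaili \cite{Nou} obtained a H\"older continuous first
derivative, and Hamza and Zaag \cite{HZ} included lower-order terms. Recently
Kadar and Li \cite{KL} proved $C^N$ stability of blow-up surfaces under very
regular perturbations; see also \cite{HR} for higher regularity in a
deterministic damped equation. These theorems do not cover Eq.~(\ref{model}),
whose solutions have infinite energy on every interval.

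With randomness, less is known. Foondun and Nualart \cite{FN} proved that
undamped wave equations on the line with additive white noise and a suitable
superlinear drift have no global solution. Bringmann \cite{Bri} showed that
blow-up of ordinary differential equation type is stable under small random
perturbations of the data. Glogi\'c, Hofmanov\'a and Luongo \cite{GHL} showed
that noise-driven corotational wave maps blow up self-similarly with positive
probability. We know of no earlier determination of the regularity or
the fluctuations of a blow-up curve generated by white noise.

In this paper we determine both. Let $T(x)$ be the time at which the point $x$
falls, and let $c=\sqrt{\nu/\beta}$ be the wave speed. We show that $T'''$ exists
and is locally a Brownian motion, with variance per unit length
\begin{equation}\label{K}
\boxed{\;\K(x)=\frac{25\,\beta\epsilon^2\A}{16\,\nu^4}\,
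\big(1-c^2T'(x)^2\big)^4\,\big(1-e^{-T(x)/\beta}\big).\;}
\end{equation}
On the way we show that the deterministic profile remains the attractor at
every point of the front, for almost every realization of the noise. Throughout,
$\beta,\nu,\epsilon,\A$ are arbitrary positive numbers and $\alpha$ is any real
number. The initial displacement is bounded and $C^1$, and the initial velocity
is bounded and continuous; both are nonrandom. The upright string at rest is
the basic example.

The paper is arranged as follows. In Section II we reduce the model to an
integral equation in light-cone variables. Section III gives the fixed points
and their exponents, and Section IV the scaling of the correlations of the
front. The flow near the fixed points is described in Section V, and Section VI
contains a summary. The proofs are carried out in Appendices A--E.

%=====================================================================
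\section{Light-Cone Formalism}
%=====================================================================

Friction and pinning can be removed from the nonlinear problem exactly. Put
\begin{equation}\label{vars}
p=t+\frac xc,\quad q=t-\frac xc,\quad
a=-4\beta e^{-p/4\beta},\quad b=-4\beta e^{-q/4\beta},\quad
V=-\frac{\epsilon}{4\beta}e^{t/2\beta}
\Big(y+\frac{4\alpha\beta-1}{8\beta\epsilon}\Big).
\end{equation}
Both $a$ and $b$ increase toward the future. Using
$\partial_t^2-c^2\partial_x^2=4e^{-t/2\beta}\partial_a\partial_b$, Eq.~(\ref{model})
becomes
\begin{equation}\label{Veq}
V_{ab}=V^2+\frac{\epsilon}{16\beta^2}e^{t/\beta}(\eta_0-\eta),\qquad
\eta_0=\frac{1-16\alpha^2\beta^2}{64\beta^2\epsilon}.
\end{equation}
Only $\alpha^2$ appears. Indeed the shift $y\to y-\alpha/\epsilon$ reverses the sign
of $\alpha$ in Eq.~(\ref{model}), so this sign cannot by itself distinguish
standing from falling.

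For a point $P$ of the half-plane $t\ge0$, let $\Delta(P)$ be its closed past
light cone, cut off at $t=0$. We interpret Eq.~(\ref{Veq}) in the usual mild
sense \cite{Walsh}:
\begin{equation}\label{mild}
V=\Psi+v,\qquad v(P)=\iint_{\Delta(P)}V^2\,da\,db,\qquad
\Psi=\Psi_0+W,\qquad
W(P)=-\frac{\epsilon}{8\beta^2c}\iint_{\Delta(P)}e^{t/2\beta}\eta\,dx\,dt .
\end{equation}
The deterministic part $\Psi_0$ carries the initial data and $\eta_0$. By
d'Alembert's formula it is the sum of a $C^1$ function of $p$, a $C^1$ function
of $q$ and a smooth function of $t$, and it is bounded on each strip
$0\le t\le t_0$. The Gaussian field $W$ has independent increments along light
rays, with
\begin{equation}\label{Sigma}
\E\,[W(p',q)-W(p,q)]^2=\int_p^{p'}\Sigma\Big(\frac{u+q}2\Big)du,\qquad
\Sigma(t)=\frac{\epsilon^2\A}{32\beta^3c}\,(e^{t/\beta}-1),
\end{equation}
and likewise in $q$. This follows because the strip between $p$ and $p+dp$ has
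width $c\,dp$ at each earlier time.

A \emph{rectangle} will always have its sides along light rays. The increment of
$W$ over a rectangle is the noise integral over that rectangle, so its variance
is at most a constant times the area. The one- and two-parameter Kolmogorov
criteria \cite{Walsh,HuLe} then give, almost surely, on compact sets and for every
$\theta<1/2$,
\begin{equation}\label{holder}
|\Psi(P)-\Psi(P')|\le C|P-P'|^\theta,\qquad
|\Psi(a',b')-\Psi(a',b)-\Psi(a,b')+\Psi(a,b)|\le C|a'-a|^\theta|b'-b|^\theta .
\end{equation}

Equation (\ref{mild}) has a unique maximal continuous solution, defined on a set
$\Omega=\{0\le t<T(x)\}$ (Appendix A). We call the graph $\Gamma$ of $T$ the
\emph{falling front}. On $\Omega$ the function $v$ is $C^1$, with
\begin{equation}\label{vder}
v_a=\int^bV^2(a,b')\,db'\ge0,\qquad v_b=\int^aV^2(a',b)\,da'\ge0,\qquad v_{ab}=V^2 ,
\end{equation}
where the integrals start on the line $t=0$. Their positivity takes the place of
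the energy estimates that white noise makes unavailable.

%=====================================================================
\section{The Falling Front and its Fixed Points}
%=====================================================================

We first describe the front for a single realization of the noise. Write
$d(x)=cT'(x)$ for its slope in units of the slope of a light ray.

\stm{Theorem 1} {\it With probability one the following statements hold.

(i) $0<T(x)<\infty$ for every $x$, and $\inf_xT(x)=0$.

(ii) $T$ is three times continuously differentiable and $|d(x)|<1$ for every
$x$. Locally uniformly in $x$, as $t\uparrow T(x)$,
\begin{equation}\label{profile}
y(x,t)=-\frac{6\beta\,(1-d(x)^2)}{\epsilon\,(T(x)-t)^2}+O\Big(\frac1{T(x)-t}\Big).
\end{equation}

(iii) Let $(p,q)$ and $(p',q')$ be the points of the front above $x$ and $x'$.
For every $\theta<1/2$, locally uniformly,
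\begin{equation}\label{incr}
T'''(x')-T'''(x)=-\kappa(x)\big[W(p',q)-W(p,q')\big]+O(|x'-x|^{2\theta}),\qquad
\kappa=\frac{5(1-d^2)^2}{c^3}\,e^{-T/2\beta}.
\end{equation}}

Part (i), proved in Appendix A, is the analogue for our model of the
non-existence theorem of \cite{FN}. Parts (ii) and (iii) are proved in
Appendices B--D.

To express (ii) as an RG statement, magnify the solution about any point
$(x_0,T(x_0))$ of the front. Equation (\ref{profile}) gives, as $s\to0$ and for
$\tau<T'(x_0)X$,
\begin{equation}\label{fixed}
s^2\,y\big(x_0+sX,\,T(x_0)+s\tau\big)=
-\frac{6\beta\,(1-d(x_0)^2)}{\epsilon\,\big(T'(x_0)X-\tau\big)^2}+O(s).
\end{equation}
The limit solves $\beta\ddot y-\nu y''+\epsilon y^2=0$ and is invariant under
$x\to sx$, $t\to s^zt$, $y\to s^\chi y$ with
\begin{equation}
z=1,\qquad\chi=-2 .
\end{equation}
Thus there is a line of fixed points, labelled by $-1<d<1$. These are the
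profiles familiar from the deterministic theory \cite{CF,MZ1}. The theorem says
that no other behavior occurs in the presence of white noise, even at
exceptional points of the front.

The exponents of \cite{AH} refer to the opposite limit $s\to\infty$. That limit
does not exist for the displacement, since every point falls in a finite time.
In fact $\mathbb P(T(x)\le t)>0$ for all $x$ and all $t>0$ (Appendix A), so the
unconditioned correlation function of $y$ is undefined at every positive time.
The falling time $T(x)$, in contrast, is a well-defined random field with finite
moments, and we now turn to its correlations.

%=====================================================================
\section{Correlations of the Front: Scaling Properties}
%=====================================================================

Fix a bounded interval $I$. For $h=1/n$ and $x_i=ih$, magnify the third
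derivative in the $i$th window:
\begin{equation}
w_i(u)=h^{-1/2}\big[T'''(x_i+hu)-T'''(x_i)\big],\qquad 0\le u\le1 .
\end{equation}
Let $\|\cdot\|$ be the supremum norm on $C[0,1]$, and let $\E_B$ denote the
average over an auxiliary standard Brownian motion $B$.

\stm{Theorem 2} {\it Let $F:C[0,1]\to\mathbb R$ satisfy
$|F(w)-F(w')|\le C(1+\|w\|+\|w'\|)\|w-w'\|$. With $\K$ given by Eq.~(\ref{K}),
almost surely
\begin{equation}\label{limit}
\lim_{n\to\infty}\;h\sum_{x_i\in I}F(w_i)=\int_I\E_B\,F\big(\sqrt{\K(x)}\,B\big)\,dx .
\end{equation}}

The proof is in Appendix E. The left side is a spatial average over a single
fall, so no ensemble is needed. Three choices of $F$ are of particular interest.

\begin{enumerate}
\item The choice $F(w)=w(1)^2$ gives the quadratic variation,
\begin{equation}\label{QV}
\sum_{x_i\in I}\big[T'''(x_{i+1})-T'''(x_i)\big]^2\longrightarrow\int_I\K(x)\,dx .
\end{equation}
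Given $\beta$ and $\nu$, any piece of one front therefore determines
$\epsilon^2\A$.

\item For $F(w)=\min\{1,(|w(1)|-N)_+\}$ the limit is positive for every integer
$N$ and every interval with rational ends. Hence $T'''$ is H\"older continuous
of order $1/2$ on no interval. By Eqs.~(\ref{holder}) and (\ref{incr}) it is
locally H\"older continuous of every smaller order.

\item Let $\nabla_\delta T(x)=T(x+\delta)-T(x)$ with $\delta=h/4$. If $\mathsf b$ is the
cubic B-spline on $[0,4]$, then
$\nabla_\delta^4T(x_i)=-\delta^3\sqrt h\int_0^4\mathsf b'(u)\,w_i(u/4)\,du$.
Since $\int\mathsf b^2=151/315$, we obtain the correlation function of the front,
\begin{equation}\label{C4}
h\sum_{x_i\in I}\big[\nabla_\delta^4T(x_i)\big]^2\;\sim\;
\frac{151}{315}\;\delta^{7}\int_I\K(x)\,dx .
\end{equation}
Fourth differences are needed to remove the smooth part of $T$. The power
$\delta^{2\chi_T}$ defines the roughness exponent $\chi_T=7/2$.
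\end{enumerate}

At large separations no power law survives.

\stm{Theorem 3} {\it There is a nonrandom constant $C$ such that, for all
$x,x'$ and $t$,
\begin{equation}
\mathbb P(T(x)>t)\le Ce^{-t/C},\qquad
|{\rm Cov}(T(x),T(x'))|\le Ce^{-|x-x'|/C}.
\end{equation}}

This is proved in Appendix A. Table I collects the scaling laws.

\begin{table}[h]
\caption{Scaling laws of falling.}
\begin{tabular}{|l|l|l|}\hline
Quantity & Regime & Law\\ \hline\hline
Displacement $y$ & close to the front & $z=1,\ \chi=-2$\\
Fourth differences of $T$ & small separation & $\chi_T=7/2$, Eq.~(\ref{C4})\\
Increments of $T'''$ & small separation & Brownian, variance $\K$\\
Covariance of $T$ & large separation & at most exponentially small\\ \hline
\end{tabular}
\end{table}

%=====================================================================
\section{Flow near the Fixed Line}
%=====================================================================

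The expansion proved in Appendix C shows how each perturbation of the fixed line
behaves under the magnification (\ref{fixed}). The results are listed in
Table II. The only growing mode is a displacement of the front, which is removed
by centering the magnification on the front. The marginal mode moves along the
fixed line. All other perturbations decay.

\begin{table}[h]
\caption{Size of the perturbations relative to the fixed profile, as $s\to0$.
Here $\theta$ is any number below $1/2$.}
\begin{tabular}{|l|c|l|}\hline
Perturbation & Size & Class\\ \hline\hline
Falling time $T$ & $s^{-1}$ & removed by centering\\
Slope $T'$ & $s^0$ & marginal\\
Curvature $T''$, friction & $s$ & irrelevant\\
$T'''$, pinning & $s^2$ & irrelevant\\
Incoming random waves & $O(s^{2+\theta})$ & irrelevant, fixes $\chi_T$\\
Remainder & $O(s^{2+2\theta})$ & irrelevant\\ \hline
\end{tabular}
\end{table}

Power counting would give the wrong roughness. The rescaled field in
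Eq.~(\ref{fixed}) is driven by the noise $s^3\eta$, which suggests a displacement
of the front by $s\cdot s^3$, that is, $\chi_T=4$. This counts only the noise
acting within a distance $s$ of the singularity. The dominant fluctuations were
created earlier and arrive along the two light rays, where the increments of $W$
are of order $s^{1/2}$. Relative to a field of size $s^{-2}$ they are of order
$s^{5/2}$, and they displace the front by $s^{7/2}$. The factor $1-e^{-T/\beta}$ in
Eq.~(\ref{K}) is the accumulated intensity of these waves, limited by friction.

%=====================================================================
\section{Summary and Discussion}
%=====================================================================

We have given a nonperturbative description of falling in the quivering string
model. Every fall is attracted to the fixed line (\ref{fixed}), with $z=1$ and
$\chi=-2$. The noise disappears from the limiting profile but remains in the
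shape of the front, whose third derivative is locally Brownian with the variance
(\ref{K}). The pinning strength and the initial data enter this variance only
through $T$ and $T'$.

The statement $\inf T=0$ reflects the infinite length of the string. Our results
leave intact the use of the linear model \cite{CC} for quiet standing over times
short compared with the local falling time. We have not studied the ensemble
conditioned on not falling, nor the overdamped case $\beta=0$. A real fall is
also stopped by forces absent from Eq.~(\ref{model}), so the scaling laws can
describe it only while the quadratic force dominates.

\appendix

%=====================================================================
\section{Falling front: existence and causal structure}
%=====================================================================

For an integer $N$, replace $V^2$ in Eq.~(\ref{mild}) by $\min(V^2,N^2)$. Picard
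iteration gives a unique continuous solution $V_N$ for all $t\ge0$, whose
restriction to $\Delta(P)$ depends only on the noise in $\Delta(P)$. Put
$M_N(P)=\max_{\Delta(P)}|V_N|$ and $\Omega=\bigcup_N\{M_N<N\}$. By uniqueness the
$V_N$ define a single solution $V$ on $\Omega$. This set is relatively open,
contains the line $t=0$, and contains $\Delta(P)$ whenever it contains $P$. Hence
$\Omega=\{t<T(x)\}$ with $T>0$, and either $T\equiv\infty$ or
$|T(x)-T(x')|\le|x-x'|/c$.

At every $P\in\Gamma$ we have $v\to\infty$. Since $v$ is monotone, it suffices to
show that it is unbounded in the open past $\{a<a_P,\,b<b_P\}$, which lies in
$\Omega$. Otherwise $|V|\le M$ on $\Omega\cap\Delta(P)$ for some $M$. For $N>M$ the
continuous function $M_N$ would take no value in $(M,N)$ on the connected set
$\Delta(P)$, and it is at most $M$ on the base. This would put $P$ in $\Omega$.

\stm{Lemma 1} {\it Let $\mathcal R\subset\Omega$ be a closed rectangle with earliest
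corner $P$ and area $|\mathcal R|$ in the variables $(a,b)$. Then
$v(P)+\min_{\mathcal R}\Psi\le12/|\mathcal R|$.}

\pf Call the left side $m$ and suppose $m|\mathcal R|>12$. For $Q\in\mathcal R$ put
$u(Q)=m+\iint V^2$, the integral being over the rectangle from $P$ to $Q$. Then $u$
is monotone and $V\ge u>0$. Let $P_n$ lie on the diagonal of $\mathcal R$, at the
fraction $1-2^{-n/2}$ of its length from $P$. Because $(1-2^{-1/2})^2>1/12$,
\[
u(P_{n+1})\ge u(P_n)+u(P_n)^2\,2^{-n}|\mathcal R|/12 .
\]
By induction $u(P_n)\ge2^nm$, contradicting the continuity of $V$ on $\mathcal R$.
\done

\noindent{\it Proof of Theorem 1(i) and Theorem 3.}
Fix $t_0>0$. Take the rectangle with earliest corner $P=(x,t_0/2)$ and latest
corner $(x,t_0)$. Its area does not depend on $x$. The nondegenerate Gaussian
variable $W(P)$ is independent of the increments $W(Q)-W(P)$, $Q\in\mathcal R$, and
$\Psi_0$ is bounded. So $\min_{\mathcal R}\Psi>12/|\mathcal R|$ has probability at
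least some $\pi_0>0$, uniformly in $x$. By Lemma 1,
$\mathbb P(T(x)\le t_0)\ge\pi_0$.

The cones with vertices $(x+2jct_0,t_0)$, $j\in\mathbb Z$, have disjoint interiors.
The events that these vertices lie outside $\Omega$ are therefore independent, and
almost surely one of them occurs. Hence $T$ is finite everywhere, and letting
$t_0\to0$ along a sequence gives $\inf T=0$.

If $T(x)>t$, all the vertices with $(2|j|+1)t_0\le t$ lie in $\Omega$. This gives the
exponential tail. For $t=|x-x'|/2c$ the variables $\min(T(x),t)$ and
$\min(T(x'),t)$ are independent. The tail bound and the Schwarz inequality then
give the covariance bound. \done

\stm{Lemma 2} {\it If $P\in\Gamma$, then $\Delta(P)\setminus\{P\}\subset\Omega$.}

\pf By symmetry it suffices to treat the ray $a=a_P$. Suppose it leaves $\Omega$
first at $b_1<b_P$, so that $(a_P,b_1)\in\Gamma$. Consider a small rectangle
$[a_0,a_P)\times[b_0,b_1]$. Apply Lemma 1 to rectangles extending from its points
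toward $P$. This gives $|V|\le C_1/(a_P-a)$ on it, with $C_1$ unchanged when the
rectangle shrinks. Choose $b_0$ so that $C_1(b_1-b_0)\le1/3$. We have
\begin{equation}\label{goursat}
V(a,b)=\big[\Psi(a,b)+v(a,b_0)+v(a_0,b)-v(a_0,b_0)\big]+\int_{a_0}^a\!\int_{b_0}^bV^2 .
\end{equation}
The bracket is bounded, since $(a_P,b_0)$ and $(a_0,b_1)$ belong to $\Omega$. Thus
$m(a)=\max_{b_0\le b\le b_1}|V(a,b)|$ satisfies
\[
m(a)\le C+\frac13\int_{a_0}^a\frac{m(a')}{a_P-a'}\,da' .
\]
Gronwall's inequality gives $m(a)\le C(a_P-a)^{-1/3}$. Then $V^2$ is integrable
over the rectangle, and $V$ is bounded there by Eq.~(\ref{goursat}). This
contradicts $v\to\infty$ at $(a_P,b_1)$. \done

%=====================================================================
\section{Leading profile: comparison argument}
%=====================================================================

In Appendices B--D we fix a realization satisfying Eq.~(\ref{holder}) with
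$T<\infty$, and a point $P_*\in\Gamma$. Constants may depend on both, but are
uniform for $P$ on a short arc of $\Gamma$ about $P_*$. We write $f\asymp g$ if
$C^{-1}g\le f\le Cg$.

\stm{Lemma 3} {\it Near $P_*$ the front is a graph $b=\varphi(a)$ with $\varphi$
decreasing and bi-Lipschitz. There is a $\gamma>0$, and for each $P$ on the arc a
number $\lambda=\lambda_P\asymp1$, such that in the past of $P$, for small $r$,
\begin{equation}\label{lead}
v=\frac{6\lambda}{r^2}\big(1+O(r^\gamma)\big),\qquad r=\lambda(a_P-a)+(b_P-b).
\end{equation}}

Without noise, $v_a$ and $v_b$ solve the same linear equation $w_{ab}=2vw$ and can
be compared by a maximum principle, as in \cite{CF}. With noise they cannot be
differentiated twice, and we enclose them between smoother functions. Step 4
below is the oscillation argument familiar from Harnack inequalities
\cite{Moser}.

\smallskip\noindent{\it Step 1: a maximum principle.}
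Write $w\succeq0$ if $w,w_a,w_b\ge0$. Let $w$ be $C^1$ with $w_{ab}$ continuous and
$w_{ab}\ge2vw$ on a closed rectangle in $\Omega$. If $w\succeq0$ on the two sides
through the earliest corner, then $w\succeq0$ throughout. Indeed, integration gives
$w\ge\iint2vw$. Iterating this Volterra inequality, whose kernel is nonnegative,
gives $w\ge0$. Then $w_{ab}\ge0$, and so $w_a,w_b\ge0$.

\smallskip\noindent{\it Step 2: barriers.}
Let $K>0$ bound $|\Psi|$, and the $L^2(da)$ and $L^2(db)$ norms of $\Psi$ along light
rays, in the past of a neighborhood of $P_*$. Define
\[
G=\int^bv^2(a,b')\,db',\qquad H=\int^av^2(a',b)\,da',
\]
with the integrals starting at $t=0$, where $v=0$. Then $G_b=v^2\ge0$,
$G_a=\int^b2vv_a\,db'\ge0$ and $G_{ab}=2vv_a$. By Eq.~(\ref{vder}) and the triangle
inequality in $L^2$,
\begin{equation}\label{mink}
|\sqrt{v_a}-\sqrt G|\le K .
\end{equation}
If $G$ were bounded in the open past of $P_*$, then $v_a$, and hence $v$, would be
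bounded there too. The same applies to $H$. By monotonicity there is a point
$P_0=(a_0,b_0)$ in this open past, close to $P_*$, at which and in whose future
$G,H>9K^2$ and $v>2K$. In this region put
\[
G_\pm=(\sqrt G\pm3K)^2,\qquad H_\pm=(\sqrt H\pm3K)^2 .
\]
As a function of $G$, $G_+$ is increasing and concave, and $G_-$ is increasing and
convex. Since $G_aG_b\ge0$, Eq.~(\ref{mink}) gives
\begin{align*}
(G_+)_{ab}&\le2v\,(1+3K/\sqrt G)(\sqrt G+K)^2\le2vG_+,\\
(G_-)_{ab}&\ge2v\,(1-3K/\sqrt G)(\sqrt G-K)^2\ge2vG_- .
\end{align*}
Moreover $G_-\le v_a\le G_+$. The same statements hold for $H_\pm$ and $v_b$.

\smallskip\noindent{\it Step 3: two-sided bounds.}
By Lemma 2, the two future-directed light rays from $P_0$ remain in $\Omega$ slightly
beyond $a=a_{P_*}$ and $b=b_{P_*}$. Take two such closed segments, and let $\mathcal N$
be the part of $\Omega$ in the rectangle they span. On the segments, $G_\pm$, $H_\pm$
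and their first derivatives are continuous and strictly positive. For large $C$
we therefore have
\begin{equation}\label{comp}
CG_--H_+\succeq0,\qquad CH_--G_+\succeq0
\end{equation}
on the segments, and by Step 1 on all of $\mathcal N$. In particular $v_a\asymp v_b$ on
$\mathcal N$.

It follows that $\partial_b(v_a^2)=2v_aV^2\asymp\partial_b(v^3)$. Integrating from
$b=b_0$ gives $v_a^2\asymp v^3$, and hence also $v_b^2\asymp v^3$. Both partial
derivatives of $v^{-1/2}$ are thus negative and of order one, and $v^{-1/2}$
vanishes on $\Gamma$. By Lemma 2, neither of two points of $\Gamma$ lies in the past
of the other. At the latest point of their common past, $v^{-1/2}$ is comparable
both to their separation in $a$ and to their separation in $b$. This proves the
statement about $\varphi$.

For $P$ on the arc, let $Q_l=[a_P-l,a_P]\times[b_P-l,b_P]\setminus\{P\}$ and
$\rho=(a_P-a)+(b_P-b)$. For a fixed small $l_0$ we have $Q_{l_0}\subset\mathcal N$, and
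there
\begin{equation}\label{bounds}
v\asymp\rho^{-2},\qquad v_a,\ v_b,\ G_\pm,\ H_\pm\asymp\rho^{-3},\qquad
|\nabla G_\pm|+|\nabla H_\pm|\le C\rho^{-4}.
\end{equation}
The last bound follows from the formulas for $G_a$ and $G_b$ in Step 2. The part
of a light ray that lies before $Q_{l_0}$ stays in a fixed compact subset of
$\Omega$, by Lemma 2, and contributes $O(1)$.

\smallskip\noindent{\it Step 4: decay of oscillation.}
Let $m_-(l)$ be the largest and $m_+(l)$ the smallest constant for which
\[
w_1=H_--m_-G_+\succeq0,\qquad w_2=m_+G_--H_+\succeq0\qquad\hbox{on }Q_l .
\]
Then $m_-\le v_b/v_a\le m_+$ on $Q_l$, and $m_\pm\asymp1$ by Eq.~(\ref{comp}). The
intervals $[m_-(l),m_+(l)]$ shrink as $l$ decreases. Each $w_i$ satisfies
$w_{ab}\ge2vw$.

Let $w_i^0$ be the value of $w_i$ at the earliest corner of $Q_l$. Then
$w_i\ge w_i^0$ on $Q_l$. Integrating $w_{ab}\ge2vw$ shows that both first
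derivatives of $w_i$ are at least $w_i^0/(Cl)$ on $Q_{l/2}$. By Eq.~(\ref{bounds}),
\[
w_1-C^{-1}l^3w_1^0\,G_+\succeq0,\qquad w_2-C^{-1}l^3w_2^0\,G_-\succeq0
\]
on the two past sides of $Q_{l/2}$. In the second expression the total coefficient
of $G_-$ is necessarily positive. So Step 1 applies to both expressions and extends
the inequalities to $Q_{l/2}$. With $\omega=m_+-m_-$ this means
$\omega(l/2)\le\omega(l)-C^{-1}l^3(w_1^0+w_2^0)$. At the corner,
\[
w_1^0+w_2^0=\omega(l)G_--12K(\sqrt H+m_-\sqrt G)\ge C^{-1}\omega(l)\,l^{-3}-Cl^{-3/2}.
\]
Therefore $\omega(l/2)\le(1-C^{-1})\omega(l)+Cl^{3/2}$, and $\omega(l)\le Cl^\gamma$ for
some $\gamma\in(0,1)$. Thus $v_a/v_b=\lambda+O(\rho^\gamma)$ for some $\lambda\asymp1$.

\smallskip\noindent{\it Step 5: the profile.}
Now $\partial_b(v_a^2)=2\lambda v^2v_b+O(\rho^{\gamma-7})$. Integration gives
$v_a^2=\frac23\lambda v^3(1+O(\rho^\gamma))$, and hence
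\[
\partial_av^{-1/2}=-\sqrt{\lambda/6}+O(\rho^\gamma),\qquad
\partial_bv^{-1/2}=-1/\sqrt{6\lambda}+O(\rho^\gamma).
\]
Integrating along the straight segment from $P$ proves Eq.~(\ref{lead}). \done

%=====================================================================
\section{Corrections to the profile: linear response}
%=====================================================================

At a point $P$ of the arc use the coordinates $\xi=\lambda(a_P-a)$ and
$\zeta=b_P-b$, so that $r=\xi+\zeta$. The equation $v_{ab}=(v+\Psi)^2$ is invariant
under $a\to\lambda a$, $(v,\Psi)\to(v,\Psi)/\lambda$, so in proofs we may take
$\lambda=1$. Linearization about $6/r^2$ then gives the operator
\[
L=\partial_\xi\partial_\zeta-12/r^2 .
\]
This is of Euler--Poisson--Darboux type, and its solutions and Riemann function
are classical \cite{Copson}. Direct differentiation shows that
\begin{equation}\label{D}
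Df=f'''-\frac{12f''}{r}+\frac{60f'}{r^2}-\frac{120f}{r^3}
\end{equation}
satisfies $LDf=0$ for any $C^3$ function $f(\xi)$. We write $\tilde Dg$ for the same
expression formed from a function $g(\zeta)$.

Suppose $\Pi$ is a polynomial of degree at most three and $L(\Pi/r^3)=0$, that is,
$r\Pi_{\xi\zeta}=3(\Pi_\xi+\Pi_\zeta)$. If $\Pi\neq0$ vanishes to order $j\ge1$ on
$r=0$, the lowest power of $r$ gives $j(j-7)=0$, which is impossible. So $\Pi$ is
determined by its values on $r=0$. For a cubic $f$, the polynomial $r^3Df$ equals
$-120f(\xi)$ there. Consequently $D$ is injective on cubics, every such $\Pi/r^3$
equals $Df$ for a cubic $f$, and
\begin{equation}\label{flip}
\tilde Dg=D[g(-\xi)]\qquad\hbox{for every cubic }g .
\end{equation}

\stm{Lemma 4} {\it Let $\mu\in(-3,1)$ be a non-integer. Let $w$ be $C^1$ with
$w_{\xi\zeta}$ continuous on $\{\xi,\zeta\ge0,\ 0<r\le r_1\}$. Suppose
$|Lw|\le Cr^{\mu-2}$, and $|w|+|\nabla w|\le C$ for $r_1/2\le r\le r_1$. Then
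$w=D\pi+O(r^\mu)$, where $\pi$ is a polynomial of degree less than $\mu+3$. Its
coefficients and the error are bounded in terms of $C$, $\mu$ and $r_1$.}

\pf Multiplying by a cutoff in $r$, we may assume that $w$ vanishes for
$r\ge r_1$. Put $\Phi=Lw$, $r'=\xi'+\zeta'$, and
\[
R=1+12\tau+30\tau^2+20\tau^3,\qquad\tau=\frac{(\xi'-\xi)(\zeta'-\zeta)}{rr'} .
\]
From $r^2\tau_\xi\tau_\zeta=\tau(1+\tau)$ and $r^2\tau_{\xi\zeta}=1+2\tau$ one checks
$LR=0$. Also $R=1$ when $\xi'=\xi$ or $\zeta'=\zeta$. Uniqueness for the
characteristic initial value problem gives
\[
w(\xi,\zeta)=\int_\xi^\infty\!\!\int_\zeta^\infty R\,\Phi\;d\zeta'\,d\xi' .
\]
Write $\tau=\tau_{-1}+\tau_0+\tau_1$, where
\[
\tau_{-1}=\frac{\xi'\zeta'}{rr'},\qquad
\tau_0=-\frac{\xi\zeta'+\xi'\zeta}{rr'},\qquad
\tau_1=\frac{\xi\zeta}{rr'},\qquad|\tau_k|\le(r/r')^k .
\]
Correspondingly $R=\sum_{k=-3}^3R_k$, with $R_k$ homogeneous of degree $k$ in
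$(\xi,\zeta)$ and $|R_k|\le C(r/r')^k$. By homogeneity $LR_k=0$. For $k\le0$,
$r^3R_k$ is a polynomial of degree $k+3\le3$, so $R_k$ is a multiple of $D\xi^{k+3}$.

The terms with $k>\mu$ contribute at most
$C\int_r^\infty(r/r')^kr'^{\mu-1}dr'=O(r^\mu)$. For $k<\mu$ we extend the integral to
the whole quadrant. It converges and produces the term $D\pi$. The added region
with $r'\le r$ contributes at most $C\int_0^r(r/r')^kr'^{\mu-1}dr'=O(r^\mu)$. The rest
of the added region has $r'\ge r$ and either $\xi'<\xi$ or $\zeta'<\zeta$. There
$\tau_{-1}\le1$, so every $R_k$ is bounded, and the contribution is at most
$Cr\int_r^\infty r'^{\mu-2}dr'=O(r^\mu)$. \done

We next need approximate solutions with a curved front. They are truncations of
the singular expansions of \cite{WTC,KiLi}. For a decreasing cubic $\phi(a)$, put
$\sigma=\phi(a)-b$, $\Lambda=-\phi'$ and
\begin{equation}\label{U}
U[\phi]=\frac{6\Lambda}{\sigma^2}+\frac{6\Lambda'}{5\Lambda\sigma}
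+\frac{\Lambda''}{10\Lambda^2}-\frac{11\Lambda'^2}{50\Lambda^3}.
\end{equation}
The powers $\sigma^{-4}$, $\sigma^{-3}$ and $\sigma^{-2}$ cancel in $U^2-U_{ab}$, which is
therefore $O(1/\sigma)$. Under the rescaling of $a$ above, $U$ transforms in the same
way as $V$. With $\lambda=1$, the first variation of $U$ at $\sigma=r$, in the
direction $\delta\sigma=j(\xi)$, is
\begin{equation}\label{dU}
\delta U=-\frac{12j}{r^3}+\frac{6j'}{r^2}-\frac{6j''}{5r}+\frac{j'''}{10}=\frac1{10}Dj .
\end{equation}
In particular, for $\sigma=r+e_2\xi^2+e_3\xi^3$, Taylor's formula and homogeneity give
\begin{equation}\label{Uexp}
U=\frac6{r^2}+\frac{e_2}{10}D\xi^2+\frac{e_3}{10}D\xi^3+e_2^2U_0+O(r),
\end{equation}
where $U_0$ is a fixed bounded function, homogeneous of degree zero.

The random waves arriving at $P$ are
\[
X(\xi)=\Psi(a_P-\xi/\lambda,b_P)-\Psi(P),\qquad Y(\zeta)=\Psi(a_P,b_P-\zeta)-\Psi(P).
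\]
Let $f'''=X$ and $g'''=Y$, where $f$, $g$ and their first two derivatives vanish at
zero. Define $E_P=Df+\tilde Dg$. By Eq.~(\ref{holder}), $E_P=O(r^\theta)$.

\stm{Lemma 5} {\it Fix $0<\theta<1/2$. For each $P$ on the arc there is a cubic
$\varphi_P$ with bounded coefficients, $\varphi_P(a_P)=b_P$ and
$\varphi_P'(a_P)=-\lambda_P$, such that in the past of $P$
\begin{equation}\label{expansion}
V=U[\varphi_P]+E_P+O(r^{2\theta}).
\end{equation}}

\pf Take $\lambda=1$ and put $w=v-6/r^2$. Then
\[
Lw=12\Psi/r^2+(w+\Psi)^2 ,
\]
and $w=O(r^{\gamma-2})$ by Lemma 3. We may lower $\gamma$ to a number of the form
$\frac34\,2^{-n}$. While $\gamma<1/2$, Lemma 4 with $\mu=2\gamma-2$ doubles $\gamma$,
because the modes $D1$ and $D\xi$ are excluded by the bound already known. Once
$\gamma=3/4$, it gives $w=c_2D\xi^2+O(r^{-1/2})$. Hence $w=O(1/r)$ and $Lw=O(r^{-2})$.
One more application gives $w=c_2D\xi^2+O(r^{2\theta-1})$.

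Let $U$ have $e_2=10c_2$ and $e_3=0$. By Eq.~(\ref{Uexp}), $J=V-U=O(r^{2\theta-1})$.
Write $\Psi=\Psi(P)+X+Y+\Psi^\square$, where $\Psi^\square=O(r^{2\theta})$ by
Eq.~(\ref{holder}). The function
\[
w^*=J-E_P-\Psi^\square=v+\Psi(P)-U-(E_P-X-Y)
\]
is $C^1$ with a continuous mixed derivative, and
$(E_P-X-Y)_{\xi\zeta}=12E_P/r^2$. Therefore
\[
Lw^*=\Big(2U-\frac{12}{r^2}\Big)J+J^2+(U^2-U_{\xi\zeta})+\frac{12\Psi^\square}{r^2}
=O(r^{2\theta-2}).
\]
Since $w^*=O(r^{2\theta-1})$, Lemma 4 gives $w^*=c_3D\xi^3+O(r^{2\theta})$. By
Eq.~(\ref{Uexp}), the choice $e_3=10c_3$ absorbs the first term up to $O(r)$. \done

%=====================================================================
\section{Third derivative of the front: matching of expansions}
%=====================================================================

We now compare the expansions at two nearby points. This passage from pointwise
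polynomial approximations to regularity follows the method of Campanato and
Caffarelli \cite{Caf}.

Let $P$ and $P'$ lie on the arc, with $h=|a_{P'}-a_P|$ small. Normalize
$\lambda_P=1$ and use the coordinates of $P$. By Lemma 3, $P'$ has coordinates
$(\xi_1,\zeta_1)$ with $|\xi_1|,|\zeta_1|\le C_0h$. The square $S=[2C_0h,3C_0h]^2$ lies in
the past of both points, at a distance comparable to $h$. By Lemma 5,
\begin{equation}\label{match}
U[\varphi_{P'}]-U[\varphi_P]=E_P-E_{P'}+O(h^{2\theta})\qquad\hbox{on }S .
\end{equation}

\smallskip\noindent{\it The left side.}
Lemma 5 also gives $V^{-1/2}=r_P/\sqrt{6\lambda_P}+O(h^2)$ on $S$, and the same with
$P'$. Two affine functions that agree to $O(h^2)$ on $S$ have gradients that agree
to $O(h)$. Hence
\begin{equation}\label{first}
\lambda_{P'}=1+O(h),\qquad r_{P'}=r_P+O(h^2)\quad\hbox{on }S .
\end{equation}
The cubic $j(\xi)=(\varphi_{P'}-\varphi_P)(a_P-\xi)$ is therefore $O(h^2)$ for
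$|\xi|\le3C_0h$. Put
\[
|j|_h=\sum_{n=0}^3h^{n-3}|j^{(n)}(0)| .
\]
By scaling and the injectivity of $D$, $|j|_h\asymp\sup_S|Dj|$ for all cubics.

After lengths are divided by $h$, both fronts, and all convex combinations of them,
are cubics within $O(h)$ of the straight front $\sigma=r$. On the rescaled square,
$h^2U$ is a smooth function of the coefficients of the cubic. The mean value
theorem and Eq.~(\ref{dU}) give
\begin{equation}\label{left}
U[\varphi_{P'}]-U[\varphi_P]=\tfrac1{10}Dj+O(h|j|_h).
\end{equation}
The right side of Eq.~(\ref{match}) is $O(h^\theta)$. So $|j|_h\le Ch^\theta$, and the
error in Eq.~(\ref{left}) is $O(h^{1+\theta})$.

Define $\varphi_n(a_P)=\varphi_P^{(n)}(a_P)$ for $n=0,\dots,3$, so that $\varphi_0=\varphi$.
The bound on $j$ says that
$\varphi_n(a_{P'})=\varphi_P^{(n)}(a_{P'})+O(h^{3+\theta-n})$. Thus $\varphi_n'=\varphi_{n+1}$
for $n\le2$, and $\varphi'''=\varphi_3$ is H\"older continuous of order $\theta$. In
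particular $\varphi'=-\lambda<0$.

\smallskip\noindent{\it The right side.}
The field $\Psi$ is defined beyond the front, so $X$, $Y$, $f$ and $g$ make sense for
negative arguments. By the second bound in Eq.~(\ref{holder}), the waves arriving
at $P'$ are $X(\xi)-X(\xi_1)$ and $Y(\zeta)-Y(\zeta_1)$, up to $O(h^{2\theta})$. By
Eq.~(\ref{first}), replacing $\lambda_{P'}$ and $r_{P'}$ by $1$ and $r_P$ changes $E_{P'}$
by $O(h^{1+\theta})$. Thus on $S$
\[
E_{P'}=Df_1+\tilde Dg_1+O(h^{2\theta}),\qquad f_1'''=X-X(\xi_1),\qquad g_1'''=Y-Y(\zeta_1),
\]
where $f_1$ and $g_1$ vanish with their first two derivatives at $\xi_1$ and $\zeta_1$.
The differences $f-f_1$ and $g-g_1$ are cubics, with third derivatives $X(\xi_1)$
and $Y(\zeta_1)$. Equations (\ref{flip}), (\ref{match}) and (\ref{left}) now give
\[
\big|\tfrac1{10}j(\xi)-(f-f_1)(\xi)-(g-g_1)(-\xi)\big|_h\le Ch^{2\theta}.
\]
In particular $j'''=10[X(\xi_1)-Y(\zeta_1)]+O(h^{2\theta})$. Restoring $\lambda$, we obtain
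\begin{equation}\label{phi3}
\varphi'''(a_{P'})-\varphi'''(a_P)
=-10\lambda_P^2\big[\Psi(a_{P'},b_P)-\Psi(a_P,b_{P'})\big]+O(h^{2\theta}).
\end{equation}

\smallskip\noindent{\it Proof of Theorem 1(ii) and (iii).}
The function $\varphi(a)-b$ has a negative $t$ derivative. By the implicit function
theorem $T$ is $C^3$. Differentiating $b=\varphi(a)$ once along the front gives
\begin{equation}\label{lambda}
\lambda=e^{(p-q)/4\beta}\,\frac{1-d}{1+d},
\end{equation}
and $0<\lambda<\infty$ forces $|d|<1$. At fixed $x$,
\[
r=\frac{2e^{-q/4\beta}}{1+d}\,(T-t)+O((T-t)^2).
\]
Substituting in $V=6\lambda/r^2+O(1/r)$ and using Eq.~(\ref{vars}) gives
Eq.~(\ref{profile}).

Differentiating $b=\varphi(a)$ three times gives
\[
T'''=\frac{(1+d)^4}{2c^3}\,e^{(q-3p)/4\beta}\,\varphi'''(a)+k(x).
\]
Here $k$ is a smooth function of $x,T,T',T'',\varphi'$ and $\varphi''$, and so is $C^1$.
Insert Eqs.~(\ref{phi3}) and (\ref{lambda}). The increments of $k$, of the
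coefficient of $\varphi'''$ and of $\Psi_0$ are $O(|x'-x|)$, and Eq.~(\ref{incr})
follows. Since $P_*$ was arbitrary, the statements hold along the whole front.
\done

%=====================================================================
\section{Third derivative of the front: Gaussian limit}
%=====================================================================

Equation (\ref{incr}) evaluates $W$ on a curve that itself depends on $W$. To prove
Theorem 2 we establish a law of large numbers simultaneously for a large family
of nonrandom straight segments, and then approximate the front by members of this
family. Take $\theta=9/20$. Group the windows into blocks of
$m=\lfloor n^{1/4}\rfloor$, each of length $\ell=mh\le h^{3/4}$.

\smallskip\noindent{\it Nonrandom segments.}
Fix an integer $N$. On a block $[x_0,x_0+\ell]$ consider all segments
$t=\bar T+\bar T'(x-x_0)$ such that $\bar T$ and $\bar T'$ are multiples of $h^2$, with
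$1/N\le\bar T\le N$ and $c|\bar T'|\le1-1/N$. Counting all blocks, there are $O(n^5)$
segments. Along each one the coordinate $\bar p(x)$ increases and $\bar q(x)$
decreases. Put $p_0=\bar p(x_0)$, $q_0=\bar q(x_0+\ell)$ and
\[
Z(x)=W(\bar p(x),q_0)-W(p_0,\bar q(x)).
\]
The increments of the first term are noise integrals over disjoint strips in
$p>p_0$. Those of the second are integrals over disjoint strips in $p<p_0$. So $Z$
is a continuous Gaussian process with independent increments. By
Eq.~(\ref{Sigma}) and $\bar p'+|\bar q'|=2/c$, its variance per unit length is
$2\Sigma(\bar T)/c+O(\ell)$.

Let $\bar\kappa$ and $\bar\K$ be $\kappa$ and $\K$ evaluated at $(\bar T,\bar T')$. Since
$c^8=\nu^4/\beta^4$,
\[
\bar\kappa^2\,\frac{2\Sigma(\bar T)}c
=\frac{25\,\epsilon^2\A}{16\,\beta^3c^8}\,(1-c^2\bar T'^2)^4(1-e^{-\bar T/\beta})=\bar\K .
\]
The $m$ paths $\bar w_i(u)=-\bar\kappa h^{-1/2}[Z(x_i+hu)-Z(x_i)]$ in a block are
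independent. Each is a Brownian integral with variance rate $\bar\K+O(\ell)$. By
Doob's inequality and the hypothesis on $F$,
$\E F(\bar w_i)=\E_BF(\sqrt{\bar\K}B)+o(1)$ uniformly, and each moment of $F(\bar w_i)$ is
uniformly bounded.

For independent centered variables with bounded moments of order $56$, the
Marcinkiewicz--Zygmund inequality bounds the 56th moment of the mean of $m$ of them
by $Cm^{-28}$. Hence a deviation of $m^{-1}\sum_iF(\bar w_i)$ from its expectation by
any fixed amount has probability $O(n^{-7})$. Summing over the $O(n^5)$ segments and
using the Borel--Cantelli lemma, we find that almost surely, for every $N$,
\begin{equation}\label{LLN}
\max_{\rm segments}\Big|\frac1m\sum_iF(\bar w_i)-\E_BF\big(\sqrt{\bar\K}\,B\big)\Big|
\longrightarrow0 .
\end{equation}

\smallskip\noindent{\it The actual front.}
On each block, round $T(x_0)$ and $T'(x_0)$ to multiples of $h^2$. By Theorem 1, for
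large $n$ the resulting segments all belong to the family above, with one random
value of $N$. They lie within $O(\ell^2+h^2)=O(h^{3/2})$ of the front.

In Eq.~(\ref{incr}), with $x=x_i$ and $x'=x_i+hu$, make three replacements and
estimate each by Eq.~(\ref{holder}).
\begin{enumerate}
\item Replace the front by the segment. The error is $O(h^{3\theta/2})$.
\item Write the bracket as
$[W(\bar p(x'),\bar q(x))-W(\bar p(x),\bar q(x))]+[W(\bar p(x),\bar q(x))-W(\bar p(x),\bar q(x'))]$.
Move the first difference to $q=q_0$ and the second to $p=p_0$. This gives
$Z(x')-Z(x)$, with an error of two rectangular increments, which is
$O((h\ell)^\theta)$.
\item Replace $\kappa(x)$ by $\bar\kappa$. The error is $O(\ell h^\theta)$.
\end{enumerate}
Thus $\|w_i-\bar w_i\|\le Ch^{3\theta/2-1/2}=Ch^{7/40}$, while
$\|w_i\|\le Ch^{\theta-1/2}=Ch^{-1/20}$. It follows that
$|F(w_i)-F(\bar w_i)|\le Ch^{1/8}$, uniformly in $i$.

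The windows left over in an incomplete block contribute
$O(\ell h^{2\theta-1})\to0$. By Eq.~(\ref{LLN}), the sum in Eq.~(\ref{limit}) therefore
differs by $o(1)$ from a Riemann sum, over the blocks, of the continuous function
$x\mapsto\E_BF(\sqrt{\K(x)}B)$. This proves Theorem 2. \done

\end{document}
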